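\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mrH}{\mathrm{H}}
\newcommand{\Hrnr}[1]{\mathrm{H}_{{#1},\mathrm{nr}}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{Spec}

\title[The integral Hodge/Tate conjecture for products with hypersurfaces]{A short proof of the failure of the integral Hodge/Tate conjecture for products with hypersurfaces}
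\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kok proved that, in characteristic different from $2$, the integral Tate conjecture fails for the product of an Enriques surface with the geometric generic fibre of a Lefschetz pencil of odd-dimensional hypersurfaces of degree at least $3$. The complex case is due to Shen. We give a short proof of this theorem. Proper base change and one blow-up of a nodal fibre show that the product of a vanishing cycle with the class of the K3 cover restricts to zero on every subvariety of the appropriate dimension. Poincar\'e duality then gives a non-algebraic torsion class. The argument uses neither unramified cohomology nor a ramified base change of the pencil.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a smooth projective variety over an algebraically closed field $K$, and let $\ell$ be a prime invertible in $K$. A cohomology class is \emph{algebraic} if it lies in the image of
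\[
\cl^i_{\Z_\ell}\colon\CH^i(W)\otimes\Z_\ell\to\mrH^{2i}(W,\Z_\ell(i)).
\]
The absolute Galois group of a finitely generated field of definition of $W$ acts on the target, and the elements with open stabilizer are the \emph{integral Tate classes}. For $K=\C$ there is also a cycle class map to the Betti cohomology $\mrH^{2i}(W,\Z)$, whose elements of type $(i,i)$ are the \emph{integral Hodge classes}. Classes of cycles are Tate, respectively Hodge, and one may ask for the converse (see \cite{Schoen} for the $\ell$-adic version).

\begin{conj}[Integral Hodge/Tate Conjecture]\label{conj}
Every integral Hodge class, respectively every integral Tate class, is algebraic.
\end{conj}

A torsion class is always Hodge. It is also Tate, since the Galois group acts continuously on the finite torsion subgroup. A non-algebraic torsion class therefore contradicts Conjecture~\ref{conj}, and the first counterexamples, by Atiyah and Hirzebruch \cite{AH}, were of this kind. Koll\'ar \cite{Kol} found non-torsion counterexamples by specializing cycles to a singular variety.

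The examples that concern us start with Benoist and Ottem \cite{BO}, who disproved the integral Hodge conjecture for the product of an Enriques surface and a very general curve of positive genus. Colliot-Th\'el\`ene \cite{CT} treated products with elliptic curves through unramified cohomology and a degeneration argument of Gabber \cite{Gabber}; see \cite{HN} for a recent use of that method. Shen \cite{Shen} replaced the curve by a very general complex hypersurface of odd dimension. Kok \cite{Kok} then used Schreieder's refined unramified cohomology \cite{Sch} to reach every characteristic other than $2$. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{Kok}}; cf.\ Theorem~\ref{main}]\label{intro thm}
Let $k$ be an algebraically closed field with $\mathrm{char}(k)\neq2$, and let $n\geq1$ and $d\geq3$. Let $X_{\bar\eta}$ be the geometric generic fibre of a Lefschetz pencil of hypersurfaces of dimension $2n-1$ and degree $d$ over $k$. For every Enriques surface $S$ over $k$, the group $\mrH^{2n+2}(X_{\bar\eta}\times S,\Z_2(n+1))$ contains a non-algebraic class of order $2$. In particular, $X_{\bar\eta}\times S$ violates the integral Tate conjecture.
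\end{theorem}

Here is the argument, with coefficients $\Z/2$. A nodal fibre $X_0$ carries a non-zero class $\gamma$ of degree $2n-1$ that dies on the blow-up of the node. On $X_{\bar\eta}$ it gives a non-zero class $\delta$, the vanishing cycle. Let $\epsilon\in\mrH^1(S,\Z/2)$ be the class of the K3 cover. Cohomology in top degree is a birational invariant of proper varieties, so $\gamma\times\epsilon$ vanishes on every $n$-dimensional subvariety of $X_0\times S$. By proper base change, $\delta\times\epsilon$ vanishes on every $n$-dimensional subvariety of $X_{\bar\eta}\times S$. Hence no class that pairs non-trivially with $\delta\times\epsilon$ is algebraic, and Poincar\'e duality provides such a class of order $2$.

The two earlier proofs follow the supposedly algebraic class into the singular fibre. A cycle representing it is defined only over some finite cover of $\P^1$, which may ramify at the critical value, and much of their work goes into this cover. Shen resolves the resulting singularities $t^e=\sum z_i^2$ by repeated blow-ups and tracks the vanishing spheres through them, which requires the complex topology \cite[\S2]{Shen}. Kok applies a specialization map, defined by residues, to refined unramified cohomology; he shows that it is compatible with finite covers and compares it with the dual of the cospecialization map \cite[\S\S2--3]{Kok}. We follow the test class $\delta\times\epsilon$ instead. It extends over the singular fibre by construction, and to see that it vanishes on a subvariety it is enough to look at the image of that subvariety in the original family. All the steps just listed then become unnecessary.

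This change is our contribution; the geometric ingredients come from earlier work. Pairing with $\epsilon$ is due to Benoist and Ottem \cite[Proposition 1.1]{BO}, and using vanishing cycles as the obstruction is due to Shen. Lemma~\ref{node} is essentially dual to \cite[Proposition 4.3]{Kok} and rests on the same ampleness observation, and the exact sequence (F) below is also an input of \cite{Kok}. Lifting the limit of a cycle to a resolution of the special fibre is in the spirit of \cite{Kol}. No result of these papers is assumed.

\subsection*{Structure of the paper}
Section~\ref{preliminaries} lists the standard facts that we use. Section~\ref{specializing} contains the specialization argument. In Section~\ref{application} we prove Theorem~\ref{intro thm} and extend it to other primes and other second factors. Section~\ref{closing}, which is not needed for that proof, deduces Kok's formulation in refined unramified cohomology, the statement for very general complex fibres, and Shen's more precise result on which classes are non-algebraic.

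\section{Preliminaries}\label{preliminaries}

Throughout, $k$ is algebraically closed with $\mathrm{char}(k)\neq2$, and $\ell\neq\mathrm{char}(k)$ is a prime. Only $\ell=2$ is needed for Theorem~\ref{intro thm}. We put $\Lambda=\Z/\ell$ and write $\mrH^i(-)$ for \'etale cohomology with coefficients in $\Lambda$. The reduction modulo $\ell$ of an $\ell$-adic class $\beta$ is denoted by $\bar\beta$. We fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $k$ and omit Tate twists. Varieties are integral and subvarieties are closed.

\subsection{\'Etale Cohomology}
Cohomology does not change under an extension $k\subseteq K$ of algebraically closed fields \cite[Corollary VI.4.3]{Milne}, so we use the same letter for a class on a $k$-variety and on its base change. We also use the following facts, where the varieties in (B)--(E) are defined over $k$ or $K$.
\begin{itemize}
\item[(A)] If $\mathcal W$ is proper over a strictly henselian local ring, with special fibre $W_0$, then $\mrH^i(\mathcal W)\to\mrH^i(W_0)$ is bijective \cite[Corollary VI.2.7]{Milne}.
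\item[(B)] A scheme of finite type and of dimension $e$ has no cohomology in degrees $>2e$ \cite[Theorem VI.1.1]{Milne}.
\item[(C)] If $V$ is a smooth very ample divisor on a smooth projective variety $P$, then $\mrH^i(P)\to\mrH^i(V)$ is bijective for $i<\dim V$ \cite[\S VI.7]{Milne}.
\item[(D)] On a smooth projective variety $W$ the pairing $\int_Wa\cup b$ is perfect. For a subvariety $Z\subseteq W$ of dimension $r$ and $c\in\mrH^{2r}(W)$ one has $\int_W[Z]\cup c=\int_Zc|_Z$. See \cite[\S VI.11]{Milne} and \cite[Cycle, \S2.3]{SGA42}.
\item[(E)] The $\Z_\ell$-cohomology of a smooth projective hypersurface is torsion free, so all its classes modulo $\ell$ lift to $\Z_\ell$. A smooth quadric $D$ of dimension $2n-2$ has $\mrH^{2n-2}(D)\cong\Lambda^2$. See \cite[Expos\'e XI, \S1 and Expos\'e XII, \S3]{SGA7}.
\end{itemize}

\subsection{Lefschetz Pencils}\label{pencils}
Fix $n\geq1$ and $d\geq3$, and let $f\colon\mathcal X\to\P^1$ be a Lefschetz pencil of hypersurfaces of degree $d$ in $\P^{2n}$. Its general member is smooth, and each singular member has exactly one singular point, an ordinary double point. Let $K$ be an algebraic closure of $k(\P^1)$ and let $X=X_{\bar\eta}$ be the fibre over $\bar\eta=\spec K$. For a $k$-variety $Y$ we write $X\times Y$ for the $K$-variety $X\times_kY$.

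There is at least one singular member, because the discriminant is a homogeneous polynomial of positive degree in the coefficients \cite{Dem} and so has a zero on every line. Choose one, say $X_0$, with node $x_0$. Let $R$ be the henselization of $\Oc_{\P^1,0}$, and choose an embedding $R\subseteq K$ over $\P^1$. Then $R$ is a strictly henselian discrete valuation ring, and $K$ is an algebraic closure of its fraction field. The last fact we need is the local theory of a node.
\begin{itemize}
\item[(F)] The vanishing cohomology at $x_0$ is $\Lambda$ in degree $2n-1$ and zero in all other degrees, so there is an exact sequence
\[
0\to\mrH^{2n-1}(\mathcal X_R)\to\mrH^{2n-1}(X)\to\Lambda.
\]
See \cite[Expos\'e XV, \S3]{SGA7} or \cite[Theorem III.4.3]{FK}.
\end{itemize}

\section{Specializing Subvarieties}\label{specializing}

The next proposition is the only place where we compare subvarieties of different fibres.

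\begin{prop}\label{specialization}
Let $\mathcal W$ be a projective $R$-scheme with special fibre $W_0$, and let $c\in\mrH^{2r}(\mathcal W)$. Suppose that for every $r$-dimensional subvariety $V\subseteq W_0$ there is a proper birational morphism of varieties $V'\to V$ such that $c$ pulls back to zero on $V'$. Then $c$ pulls back to zero on every $r$-dimensional subvariety $Z\subseteq\mathcal W_K$.
\end{prop}
\begin{proof}
Since $K$ is algebraic over the fraction field of $R$, the image of $Z$ in the generic fibre of $\mathcal W$ is a subvariety of dimension $r$. Let $\mathcal Z\subseteq\mathcal W$ be its closure. The morphism $Z\to\mathcal W$ factors through $\mathcal Z$, so it suffices to show that $c|_{\mathcal Z}=0$.

The scheme $\mathcal Z$ is flat and projective over $R$, so its reduced special fibre $Z_0$ has pure dimension $r$. Let $Z'$ be the disjoint union of the varieties $V'$, where $V$ runs through the components of $Z_0$. Then $Z'\to Z_0$ is proper, and is an isomorphism over a dense open $U\subseteq Z_0$. The complements of $U$ in $Z_0$ and in $Z'$ have dimension $<r$, so by (B) they have no cohomology in degrees $2r-1$ and $2r$. Thus $\mrH^{2r}_c(U)$ maps isomorphically to both $\mrH^{2r}(Z_0)$ and $\mrH^{2r}(Z')$. Together with (A), this shows that both pullback maps
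\[
\mrH^{2r}(\mathcal Z)\to\mrH^{2r}(Z_0)\to\mrH^{2r}(Z')
\]
are bijective. By assumption their composition kills $c|_{\mathcal Z}$.
\end{proof}

\section{Application to the Integral Tate Conjecture}\label{application}

\subsection{The Class of an Ordinary Double Point}
Let $\pi\colon\widetilde X_0\to X_0$ be the blow-up of $x_0$. Then $\widetilde X_0$ is smooth, and the exceptional divisor $D$ is a smooth quadric of dimension $2n-2$ (two points if $n=1$).

\begin{lemma}\label{node}
The map $\pi^\ast\colon\mrH^{2n-1}(X_0)\to\mrH^{2n-1}(\widetilde X_0)$ is not injective.
\end{lemma}
\begin{proof}
The long exact sequences of the pairs $(X_0,x_0)$ and $(\widetilde X_0,D)$ have the terms $\mrH^i_c(X_0\setminus\{x_0\})$ in common. They therefore combine to an exact Mayer--Vietoris sequence
\[
\mrH^{2n-2}(\widetilde X_0)\oplus\mrH^{2n-2}(x_0)\overset{\rho}{\to}\mrH^{2n-2}(D)\to\mrH^{2n-1}(X_0)\overset{\pi^\ast}{\to}\mrH^{2n-1}(\widetilde X_0),
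\]
and we must show that $\rho$ is not surjective.

Let $P\subseteq\P^{2n}\times\P^{2n-1}$ be the blow-up of $\P^{2n}$ in $x_0$, with exceptional divisor $E\cong\P^{2n-1}$, and let $H$ be the pullback of the hyperplane class of $\P^{2n}$. The divisor $\widetilde X_0\subseteq P$ has class
\[
dH-2E=(d-2)H+2(H-E).
\]
This is the restriction of $\Oc(d-2,2)$, which is very ample because $d\geq3$. By (C), every class in $\mrH^{2n-2}(\widetilde X_0)$ extends to $P$, so its restriction to $D=\widetilde X_0\cap E$ extends to $E$. Classes pulled back from $x_0$ extend to $E$ as well. Hence the image of $\rho$ lies in the image of $\mrH^{2n-2}(E)\cong\Lambda$, whereas $\mrH^{2n-2}(D)\cong\Lambda^2$ by (E).
\end{proof}

Choose a non-zero element of $\ker(\pi^\ast)$. By (A) it extends to a class $\gamma\in\mrH^{2n-1}(\mathcal X_R)$, and by (F) the class
\[
\delta:=\gamma|_X\in\mrH^{2n-1}(X)
\]
is non-zero.

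\begin{prop}\label{vanishing}
Let $Y$ be a projective variety over $k$ and let $\epsilon\in\mrH^j(Y)$, where $2n-1+j=2r$. Then $\delta\times\epsilon$ restricts to zero on every $r$-dimensional subvariety of $X\times Y$.
\end{prop}
\begin{proof}
We check the hypothesis of Proposition~\ref{specialization} for $\mathcal W=\mathcal X_R\times_kY$ and $c=\gamma\times\epsilon$. Let $V\subseteq X_0\times Y$ be a subvariety. If $V\subseteq\{x_0\}\times Y$, put $V'=V$. Otherwise let $V'$ be the strict transform of $V$ in $\widetilde X_0\times Y$. The projection $V'\to X_0$ factors through the point $x_0$ in the first case and through $\pi$ in the second. In both cases $\gamma$ pulls back to zero on $V'$, and hence so does $c$.
\end{proof}

\subsection{A Non-Algebraic Torsion Class}
In this subsection $\ell=2$, and $S$ is an Enriques surface over $k$. We recall the standard computation of its third cohomology group.

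\begin{lemma}\label{enriques}
Reduction modulo $2$ gives $\mrH^3(S,\Z_2)\cong\mrH^3(S)\cong\Z/2$.
\end{lemma}
\begin{proof}
The torsion subgroup of $\Pic(S)$ is $\Z/2$ \cite[\S1.2]{CDL}. By the Kummer sequence $\mrH^1(S,\Z/2^s)\cong\Z/2$ for all $s\geq1$, and by duality $\mrH^3(S,\Z/2^s)\cong\Z/2$. So $\mrH^3(S,\Z_2)$ is killed by $2$, which makes the reduction injective. It is surjective because $\mrH^4(S,\Z_2)\cong\Z_2$ is torsion free.
\end{proof}

Let $\tau$ be the non-zero element of $\mrH^3(S,\Z_2)$. Since $2\tau=0$, the following statement proves Theorem~\ref{intro thm}.

\begin{theorem}\label{main}
There is a class $\beta\in\mrH^{2n-1}(X,\Z_2)$ such that $\beta\times\tau\in\mrH^{2n+2}(X\times S,\Z_2)$ is not algebraic.
\end{theorem}
\begin{proof}
The classes $\delta$ and $\bar\tau$ are non-zero. By (D) and (E) there are $\beta\in\mrH^{2n-1}(X,\Z_2)$ and $\epsilon\in\mrH^1(S)$ with $\int_X\bar\beta\cup\delta=1$ and $\int_S\bar\tau\cup\epsilon=1$. Then
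\[
\int_{X\times S}(\bar\beta\times\bar\tau)\cup(\delta\times\epsilon)=1.
\]
A subvariety $Z\subseteq X\times S$ of codimension $n+1$ has dimension $n$, so (D) and Proposition~\ref{vanishing} give
\[
\int_{X\times S}[Z]\cup(\delta\times\epsilon)=\int_Z(\delta\times\epsilon)|_Z=0.
\]
Thus $\beta\times\tau$ is not a linear combination of classes of subvarieties, even modulo $2$.
\end{proof}

\subsection{General Statement}
Now let $\ell\neq\mathrm{char}(k)$ be any prime.

\begin{theorem}\label{general}
Let $\beta\in\mrH^{2n-1}(X,\Z_\ell)$ satisfy $\int_X\bar\beta\cup\delta\neq0$; such classes exist by \textup{(D)} and \textup{(E)}. Let $Y$ be a smooth projective variety over $k$, and let $\tau\in\mrH^{2i+1}(Y,\Z_\ell)$ be a class not divisible by $\ell$. Then $\beta\times\tau\in\mrH^{2n+2i}(X\times Y,\Z_\ell)$ is not algebraic.
\end{theorem}
\begin{proof}
As $\bar\tau\neq0$, there is a class $\epsilon$ of complementary degree with $\int_Y\bar\tau\cup\epsilon\neq0$. Then $\delta\times\epsilon$ pairs non-trivially with $\bar\beta\times\bar\tau$. By Proposition~\ref{vanishing} it pairs trivially with every subvariety of codimension $n+i$.
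\end{proof}

If $\mrH^{2i+1}(Y,\Z_\ell)$ has non-zero torsion, we can take for $\tau$ a torsion element of maximal order. The integral Tate conjecture then fails for $X\times Y$ in codimension $n+i$; compare \cite[Theorem 4.10(ii)]{Kok}.

\begin{remark}
We have used the pencil only through $\mathcal X_R$. The proofs apply unchanged to any flat projective family of hypersurfaces of dimension $2n-1$ and degree $\geq3$ over a smooth curve, provided that the generic fibre is smooth and some fibre has an ordinary double point as its only singularity. This includes Lefschetz pencils of hyperplane sections of a smooth hypersurface of degree $\geq3$ in $\P^{2n+1}$. These have a singular member because the Gauss map is finite, so that the dual variety is a hypersurface.
\end{remark}

\section{Closing Remarks}\label{closing}

\subsection{Refined Unramified Cohomology}
Kok also states his theorem as a non-vanishing in refined unramified cohomology \cite[Theorems 1.6 and 4.8]{Kok}. This form follows from Theorem~\ref{main} by an argument of Schreieder \cite[\S3 and Theorem 7.7]{Sch}, which we include for completeness.

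Put $W=X\times S$ and let $A$ be $\Z/2$ or $\Z_2$. The group $\mrH^i(F_jW,A)$ is the direct limit of the groups $\mrH^i(U,A)$ over the open sets $U\subseteq W$ whose complement has codimension $>j$, and $\Hrnr{j}^i(W,A)$ is the image of $\mrH^i(F_{j+1}W,A)$ in $\mrH^i(F_jW,A)$. By \cite[Lemma 5.8 and Corollary 5.10]{Sch} there are exact Gysin sequences, compatible with reduction modulo $2$,
\begin{equation}\label{gysin}
\bigoplus_{x\in W^{(j)}}\mrH^{i-2j}(x,A)\to\mrH^i(F_jW,A)\to\mrH^i(F_{j-1}W,A),
\end{equation}
where $\mrH^\ast(x,A)$ is the direct limit over the dense open subsets of $\overline{\{x\}}$. For $i=2j$ the middle term is $\mrH^{2j}(W,A)$ and the first arrow is the cycle class map.

Let $\alpha\in\mrH^2(S,\Z/2)$ be any class that does not lift to $\Z_2$. By Lemma~\ref{enriques} such classes exist, and the Bockstein of $\alpha$ is the generator $\tau$ of $\mrH^3(S,\Z_2)$.

\begin{cor}
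For $\beta$ as in Theorem~\ref{main}, the class $\bar\beta\times\alpha$ has non-zero image under
\[
\frac{\mrH^{2n+1}(W,\Z/2)}{\mrH^{2n+1}(W,\Z_2)}\to\frac{\Hrnr{n-1}^{2n+1}(W,\Z/2)}{\Hrnr{n-1}^{2n+1}(W,\Z_2)}.
\]
\end{cor}
\begin{proof}
Suppose that the image is zero. By \eqref{gysin}, the restriction of $\bar\beta\times\alpha$ to $F_nW$ is then the reduction of a $2$-adic class plus a sum of classes coming from $\mrH^1(x,\Z/2)=\kappa(x)^\ast/\kappa(x)^{\ast2}$, with $x\in W^{(n)}$. Kummer classes lift to $\mrH^1(x,\Z_2)$, so $\bar\beta\times\alpha$ lifts to $\mrH^{2n+1}(F_nW,\Z_2)$. Its Bockstein $\beta\times\tau$ therefore vanishes on $F_nW$. By \eqref{gysin} with $i=2j=2n+2$ it is algebraic, contrary to Theorem~\ref{main}.
\end{proof}

\subsection{Very General Fibres}
Let $k=\C$. We pass to closed fibres in the usual way, as in \cite[Lemma 2.1]{Vial} and \cite[\S5.1]{Kok}. The pencil and $S$ are defined over a countable subfield $k_0\subseteq\C$. If $s\in\C$ is transcendental over $k_0$, there is a $k_0$-isomorphism of fields $K=\overline{\C(t)}\cong\C$ that sends $t$ to $s$. It identifies the schemes $X\times S$ and $X_s\times S$, together with their $2$-adic cohomology and their algebraic classes. By the comparison theorem, the class of Theorem~\ref{main} comes from a class of order $2$ in $\mrH^{2n+2}(X_s\times S,\Z)$. So the integral Hodge conjecture fails for $X_s\times S$ for all but countably many $s$.

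\subsection{The Result by Shen}
Over $\C$, Shen shows that every $\beta$ not divisible by $2$ has the property in Theorem~\ref{main} \cite[Corollary 3.3]{Shen}. He uses Lefschetz's theorem that the vanishing cycles span the middle homology. The same holds over $k$, for a pencil as in Section~\ref{pencils}. We include a proof of the form of Lefschetz's theorem that is needed.

\begin{prop}
The conclusion of Theorem~\ref{general} holds for every $\beta\in\mrH^{2n-1}(X,\Z_\ell)$ not divisible by $\ell$.
\end{prop}
\begin{proof}
We constructed a class $\delta$ for each singular fibre and each embedding $R\subseteq K$. It suffices to show that a class $b\in\mrH^{2n-1}(X)$ orthogonal to all these classes is zero.

For $a\in\mrH^{2n-1}(\mathcal X_R)$ the class $a\cup\gamma$ dies on $\widetilde X_0$, so Proposition~\ref{specialization} with $r=2n-1$ gives $a|_X\cup\delta=0$. By (D) and (F), the image of $\mrH^{2n-1}(\mathcal X_R)$ is therefore exactly $\delta^\perp$, and it contains $b$. Put $\mathcal F=R^{2n-1}f_\ast\Lambda$. At a regular value $s$ the cospecialization maps $\mathcal F_s\to\mathcal F_{\bar\eta}$ are bijective. Thus, at all closed points, all cospecialization maps are injective and have $b$ in their image. In particular $b$ is fixed by all inertia groups, and hence by the whole Galois group of $k(\P^1)$, as $\P^1$ is simply connected. So $b$ is a global section of $j_\ast j^\ast\mathcal F$, where $j$ is the inclusion of the generic point, and all its germs lie in the subsheaf $\mathcal F$. That is, $b\in\mrH^0(\P^1,\mathcal F)$.

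Let $g\colon\mathcal U\to\P^1$ be the complement of the ample divisor $\mathcal X\subseteq\P^{2n}\times\P^1$. Since $\mrH^{2n-1}(\P^{2n})=0$, the sheaf $\mathcal F$ embeds in $R^{2n}g_!\Lambda$. A smooth affine variety has no compactly supported cohomology in degrees below its dimension, by \cite[Theorem VI.7.2]{Milne} and duality. For the fibres of $g$ this gives $R^ig_!\Lambda=0$ for $i<2n$, so that $\mrH^0(\P^1,R^{2n}g_!\Lambda)=\mrH_c^{2n}(\mathcal U)$. This group vanishes because $\mathcal U$ is smooth and affine of dimension $2n+1$. Hence $b=0$.
\end{proof}

\end{document}
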